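# Soundness and Summarization of Recursive Negotiations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negotiations are a model of concurrency in which groups of agents meet and jointly choose one of several results. For deterministic negotiations with finite control it is known how to decide soundness, the ability to terminate from every reachable state, and how to summarize the input/output behavior. We solve both problems for *recursive* negotiations, in which every agent has a call stack of its own. Neither the synchronizations nor the use of the stacks are restricted, and both reachability and deadlock-freedom are undecidable. Our first main result is that soundness is nevertheless decidable. It is PSPACE-complete, as it already is for agents with finite memory. In sound negotiations, the reachability of control points is PSPACE-complete too. Our second main result is that the complete executions of a sound recursive negotiation have effectively bounded treewidth, although they need not form a context-free language. Hence all their monadic second-order properties are decidable, and summaries over finite data are computable. Soundness becomes undecidable if one agent is nondeterministic, or if agents may discard their stacks.

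## 1 Introduction

Procedures and synchronization are two basic ways of structuring a concurrent program. Verification copes with either one, but not with both: two threads with call stacks and rendezvous can test whether two context-free languages intersect, so even the reachability of a control point is undecidable [Ram00]. A common remedy is to restrict the executions under consideration, for instance by bounding the number of context switches. We show that when the synchronization primitive is negotiation, no such restriction is needed. It is enough that the program is well designed, and whether it is well designed can be decided.

In a negotiation [ED13, DEH16], agents take part in *atoms*. The parties of an atom synchronize and choose one of its results, and the result tells each party what to do next. A negotiation is *deterministic* if every agent waits for one atom at a time. It is *sound* if it has no useless atoms and can terminate from every reachable state. Desel, Esparza and Hoffmann [DEH16] gave a polynomial algorithm that decides whether a deterministic negotiation is sound and, if so, computes a *summary* of its input/output behavior. In their model, the control state of an agent is just its next atom.

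We give every agent a stack of pending tasks, called its *agenda*. A result replaces the top task of each party by a list of tasks. Thus each agent runs its own recursive program. Calls and returns of different agents need not coincide, and an agent may enter a procedure with one partner and leave it with another. We prove three results about this model.

1. **Soundness is PSPACE-complete** (Theorem 16). For sound negotiations, so is the question whether given control points can be reached simultaneously (Theorem 17).
2. **Soundness implies bounded treewidth** (Theorem 21). Consequently, every monadic second-order (MSO) property of the complete executions of a sound negotiation is decidable, and its summary is computable when the agents have finitely many internal states (Theorem 22).
3. **The hypotheses are needed** (Theorem 4). Without soundness, reachability is undecidable. Deadlock-freedom alone is undecidable. Soundness is undecidable in the weakly deterministic case, and also if agents can abort.

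The polynomial bound of [DEH16] is lost, but not because of recursion: PSPACE-hardness holds for agendas of bounded height.

Both positive results rest on an invariant. From its agenda, agent $p$ can compute how often it must still meet agent $q$, at least. In a sound negotiation, $q$ computes the same number. This couples the stacks pairwise. It does not merge them into a single stack, and it does not exclude circular waits. To find circular waits we follow one stack frame per agent, and record only the differences between these numbers. To bound the treewidth we show that agents that keep communicating must unwind their stacks together.

**Related work.** Soundness of deterministic negotiations is NL-complete [EKMW18], and sound ones admit polynomial static analysis [EMW17] and learning [MW22]. All these results assume finite control. Lemma 5 below adapts the lemma of [DEH16] that every path of a sound negotiation is executable. Their main structural tool, the existence of a synchronizing atom in every minimal loop, fails in our model (Section 2.3).

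Known decidable classes of concurrent recursive programs include those with fork/join parallelism [EP00] or nested locks [KIG05], and those with boundedly many contexts or phases [QR05, LMP07]. Madhusudan and Parlato [MP11] explained many such results by bounded treewidth; see also [CGN12]. We use their route from treewidth to decidability. What is new here is that the bound follows from a correctness property, which is itself decidable.

For two agents that share all atoms, soundness amounts to the equivalence of simple grammars [KH66, HJM96], which also underlies context-free session types [TV16]. Our weights are a pairwise version of the *norm* used in that theory [BBK93]. The idea that equivalent deterministic pushdown machines move their stacks in step goes back to Valiant [Val73]. To our knowledge the problem for more agents, with choices hidden from some of them and with circular waits, has not been solved before.

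**Structure.** Section 2 defines the model, and Section 3 the analysis problems. Section 4 establishes the invariant. Section 5 decides soundness, and Section 6 treats summarization. The lower bounds and one long proof are given in two appendices.

## 2 Recursive Negotiations: Syntax and Semantics

We fix a set $A$ of $k\ge 2$ *agents*. Each agent $p$ has a nonempty set $Q_p$ of *internal states*. An *atom* $n$ has a nonempty set $P_n\subseteq A$ of *parties* and a finite nonempty set $R_n$ of *results*. A pair $(n,r)$ with $r\in R_n$ is an *outcome*. Each outcome has a *transformer* $\delta_n(r)$, a left-total relation on $\prod_{p\in P_n}Q_p$, which reads and changes only the states of the parties. As in [DEH16], internal states do not affect which results can be chosen. They matter only for summaries.

### 2.1 Tasks and Agendas

**Definition 1.** A *recursive negotiation* $\mathcal N$ consists of a finite set of atoms and, for every agent $p$:

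- a finite set $\Gamma_p$ of *tasks*, and an initial word in $\Gamma_p^*$;
- for every $X\in\Gamma_p$, an atom $\mathrm{at}(X)$ that has $p$ as a party;
- for every $X\in\Gamma_p$ and $r\in R_{\mathrm{at}(X)}$, a word $X[r]\in\Gamma_p^*$.

A word over $\Gamma_p$ is an *agenda*, and its first letter is its *top*. Several tasks may have the same atom. The deterministic negotiations of [DEH16] are the special case in which the tasks of $p$ are its atoms and $|X[r]|\le 1$.

We assume that every task is obtained from a letter of the initial word by repeatedly passing from $X$ to a letter of some $X[r]$. Other tasks can be deleted. We write $\Delta$ for the maximal length of a word $X[r]$.

### 2.2 Semantics

A *marking* $x$ assigns an agenda $x(p)$ to every agent. The *initial marking* $x_0$ consists of the initial words. In the *final marking* $x_f$ all agendas are empty.

A marking *enables* $n$ if every party of $n$ has a top task with atom $n$. Then any outcome $(n,r)$ can *occur*, and every party replaces its top task $X$ by $X[r]$. A marking is *reachable* if some occurrence sequence leads to it from $x_0$. An occurrence sequence from $x_0$ to $x_f$ is a *large step*. A *deadlock* is a marking other than $x_f$ that enables no atom.

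The positions of an occurrence sequence are called *events*, and the occurrences of tasks on an agenda are called *frames*. An event *consumes* the top frame of each party and *creates* its children.

We also consider agents in isolation. A *local run* is a sequence of steps $X\alpha\to X[r]\alpha$, labeled by the outcomes $(\mathrm{at}(X),r)$. It is *complete* if it ends with the empty agenda. A task is *productive* if it has a complete local run. A sequence of outcomes is a large step iff, for every $p$, its projection on the outcomes with party $p$ is a complete local run from $x_0(p)$.

It is convenient to add an initial atom $n_0$ and a final atom $n_f$, each with all agents as parties, one result, and the identity transformer. Every agent starts with a single task for $n_0$. This task is replaced by the old initial word followed by a task for $n_f$, which in turn is replaced by the empty word. The change affects neither soundness nor summaries, defined below. We assume it from now on, but omit $n_0$ and $n_f$ from examples. In particular, **in every reachable marking other than $x_f$, all agendas are nonempty.**

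### 2.3 Two Examples

If an atom has one result, we also use its name for a task that executes it and disappears.

*Crossing recursions.* Agent $p$ has private atoms $u,b$, agent $q$ has private atoms $v,d$, and they share $s_1,s_2,s_3$. The initial agendas are $Us_3$ and $s_1V$, where $\mathrm{at}(U)=u$, $\mathrm{at}(V)=v$, and

$$U[\mathsf{more}]=Ub,\qquad U[\mathsf{done}]=s_1s_2,\qquad V[\mathsf{more}]=Vd,\qquad V[\mathsf{done}]=s_2s_3 .$$

The large steps are the sequences

$$(u,\mathsf{more})^i\,(u,\mathsf{done})\;s_1\;(v,\mathsf{more})^j\,(v,\mathsf{done})\;s_2\;b^i\;s_3\;d^j \qquad (i,j\ge 0).$$

Every occurrence sequence can be completed. This language is not context-free, and no two consecutive events commute. So the two stacks cannot be replaced by one, whatever the schedule.

*A loop without a synchronizer.* A broker bargains with two clients separately, each time with results $\mathsf{more}$ and $\mathsf{done}$. It alternates between them until one is done, and then continues with the other. Again every occurrence sequence can be completed. But the alternating loop contains no atom in which all three agents take part.

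## 3 Analysis Problems

**Definition 2.** $\mathcal N$ is *sound* if

- (a) every atom is enabled at some reachable marking, and
- (b) $x_f$ can be reached from every reachable marking.

**Definition 3.** The transformer of an occurrence sequence is the composition of the transformers of its outcomes, each extended by the identity on the other agents. The *summary* of $\mathcal N$ is the union of the transformers of its large steps.

The next theorem, proved in Appendix A, shows how close these problems are to undecidability. A *nondeterministic* agent has tasks that offer a set of atoms, with a replacement word for each outcome of each of them. An agent *aborts* if it discards its remaining agenda.

**Theorem 4.** *The following problems are undecidable:*

1. *whether a recursive negotiation with two agents has a large step;*
2. *whether a recursive negotiation with three agents can reach a deadlock;*
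3. *soundness for three agents, if agents may abort;*
4. *soundness for two agents, if one is nondeterministic and the other is a party of every atom.*

Item 4 is a weakly deterministic case in the sense of [DEH16]. In the rest of the paper we use Definition 1 without these extensions.

## 4 Weights and Balanced Markings

### 4.1 Steering an Agent

**Lemma 5.** *Assume that $\mathcal N$ satisfies (b). Let $x$ be reachable, and let $u$ be a local run of $p$ from $x(p)$. Then some occurrence sequence from $x$ has projection $u$ on $p$. If $u$ is complete, the sequence can be chosen to end in $x_f$.*

*Proof.* Let $u$ start with $(n,r)$. Take a sequence from $x$ to $x_f$. Its first event with party $p$ is an occurrence of $n$. Stop just before it, let $(n,r)$ occur instead, and continue by induction. If $u$ is complete, finish by applying (b). ∎

**Lemma 6.** *Assume that $\mathcal N$ satisfies (b). Then every task $X$ is productive, and some reachable marking has $X$ on top and enables $\mathrm{at}(X)$. So (a) holds iff every atom is the atom of some task.*

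*Proof.* By (b), every task that appears in a reachable marking is productive. Suppose $X$ appears in a reachable agenda $\gamma X\alpha$. By Lemma 5 we can follow a complete local run of $\gamma$, and then execute $X$ with any result $r$. So $\mathrm{at}(X)$ gets enabled with $X$ on top, and all letters of $X[r]$ appear in a reachable marking. By induction, every task appears in one. ∎

### 4.2 The Invariant

Assume for the rest of this section that all tasks are productive.

**Definition 7.** Let $p\ne q$, and let $\alpha$ be an agenda of $p$. Its *$q$-weight* $w_q(\alpha)$ is the least number of outcomes with party $q$ in a complete local run from $\alpha$. The *offsets* of a marking $x$ are the numbers

$$d_x(p,q)=w_q(x(p))-w_p(x(q)).$$

The marking is *balanced* if all its offsets are $0$. We write $M$ for the largest weight of a task.

Clearly $w_q(\alpha\beta)=w_q(\alpha)+w_q(\beta)$, and $w_q(X)\ge1$ if $q$ is a party of $\mathrm{at}(X)$. In particular $M\ge 1$.

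A cheapest complete run has a derivation tree in which no task repeats along a branch. So $M$ has polynomially many bits. For the same reason, productivity and weights are computed in polynomial time by $|\Gamma_p|$ rounds, starting from $\infty$, of

$$w_q(X):=[\,q\in P_{\mathrm{at}(X)}\,]+\min_r w_q(X[r]),$$

where the bracket is $1$ if the condition holds and $0$ otherwise.

**Lemma 8.** *If $\mathcal N$ satisfies (b), then every reachable marking is balanced. Moreover, for all $X\in\Gamma_p$ and all results $r$ of $\mathrm{at}(X)$,*

$$q\notin P_{\mathrm{at}(X)}\ \Longrightarrow\ w_q(X[r])=w_q(X). \tag{H}$$

*Proof.* Let $x$ be reachable. Let $h$ be the least number of events shared by $p$ and $q$ in a sequence from $x$ to $x_f$. Projecting on $p$ gives $w_q(x(p))\le h$, and Lemma 5 gives equality. Symmetrically, $w_p(x(q))=h$.

For (H), use Lemma 6 to execute $X$ with result $r$ at a reachable marking. The agenda of $q$ does not change, and the markings before and after are balanced. ∎

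Order the agents linearly. An event $(n,r)$ is *greedy* if $(n,r)$ begins a shortest complete local run of the top task of the least party of $n$. Every enabled atom can occur greedily.

**Lemma 9.** *No marking has an infinite occurrence sequence of greedy events.*

*Proof.* Let $p$ be the least agent that takes part in infinitely many events. From some point on, $p$ is the least party of all its events. Each of them shortens the shortest complete local run of its agenda, which is impossible. ∎

Lemma 5 also yields a test for equivalence, similar to the use of local paths in [MW22].

**Corollary 10.** *It is decidable in polynomial time whether two sound recursive negotiations over the same atoms have the same large steps.*

*Proof.* The languages of complete local runs determine the large steps. By Lemma 5 they are also the projections of the set of large steps. So it suffices to compare these languages agent by agent. They are generated by simple grammars, whose equivalence is decidable in polynomial time [HJM96]. ∎

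## 5 Deciding Soundness

### 5.1 Stuck Markings

We first reduce unsoundness to a condition on top tasks.

**Definition 11.** $\mathcal N$ is *admissible* if all tasks are productive, every atom is the atom of some task, (H) holds, and $x_0$ is balanced.

A marking with top tasks $X_p$ *safely enables* $n$ if it enables $n$ and, for all $r\in R_n$ and all distinct $p,q\in P_n$,

$$w_q(X_p[r])-w_q(X_p)=w_p(X_q[r])-w_p(X_q).$$

A marking with nonempty agendas is *stuck* if it safely enables no atom.

Admissibility can be checked in polynomial time. By Lemmas 6 and 8, every sound negotiation is admissible. Whether a marking is stuck depends only on its top tasks.

**Lemma 12.** *An admissible negotiation is unsound iff some occurrence sequence leads from $x_0$, through balanced markings only, to a stuck marking.*

*Proof.* If $\mathcal N$ is sound, every reachable marking other than $x_f$ enables an atom. By Lemma 8 it does so safely.

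Conversely, suppose there is no such sequence. Call an event *safe* if its atom is safely enabled. By (H), safe events preserve balance. Let $x$ be reached from $x_0$ by safe events. Continue with safe greedy events as long as possible. By Lemma 9 this ends. The last marking is not stuck, so it is $x_f$.

Now let $n$ be enabled at $x$. The parties of $n$ keep their agendas until $n$ occurs, and $n$ occurs safely on the way to $x_f$. So $n$ is safely enabled at $x$. By induction, every reachable marking is reached by safe events. This proves (b), and (a) follows by Lemma 6. ∎

### 5.2 Jumps

The top frame of an agent at the end of a sequence descends from one frame at each earlier time. Whatever lies above that frame will be worked off completely. We define a second semantics that skips this work. Offsets then tell us whether the frames followed by two agents are consumed by the same event.

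**Definition 13.** Let $y$ be a marking with nonempty agendas. A *jump* from $y$ is given by an outcome $(n,r)$ and a nonempty set $T\subseteq P_n$ such that

- **(J1)** the top task of every $p\in T$ has atom $n$;
- **(J2)** for all $p\in T$ and $q\in P_n\setminus\{p\}$, the offset $d_y(p,q)$ is zero if $q\in T$, and positive otherwise.

In the jump, every $p\in T$ replaces its top task $X$ by some nonempty suffix of $X[r]$. All other agents keep their agendas. A sequence of jumps is *narrow* if all offsets along it lie in $[-M,M]$.

**Proposition 14.** *Let all tasks be productive. If an occurrence sequence leads from $x_0$ to $y\ne x_f$ through balanced markings only, then a narrow sequence of jumps leads from $x_0$ to $y$.*

*Proof.* Let the markings of the sequence be $x_0,\dots,x_m=y$, and put $h_{pq}(t)=w_q(x_t(p))=w_p(x_t(q))$. The *spine* of $p$ consists of the top frame of $y(p)$ and its ancestors. At each time $t$, exactly one spine frame is on the agenda of $p$. Let $y_t(p)$ be the suffix of $x_t(p)$ that starts with it. Then $y_0=x_0$ and $y_m=y$.

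Consider the event $(n,r)$ that leads from $x_t$ to $x_{t+1}$. Let $T$ be the set of its parties whose spine frame is on top. If $T$ is empty, then $y_{t+1}=y_t$. Otherwise (J1) holds, and $w_q(y_t(p))=h_{pq}(t)$ for all $p\in T$ and $q\ne p$. A party $q\notin T$ has a frame with atom $n$ above its spine frame, so $w_p(y_t(q))<h_{pq}(t)$. Hence (J2) holds, and $y_{t+1}$ is obtained from $y_t$ by a jump.

For narrowness, fix $t,p,q$. At some time $t'\in[t,m]$, the frame at the top of $y_t(q)$ is at the top of the agenda of $q$. Then $h_{pq}(t')=w_p(y_t(q))$. The frames of $y_t(p)$ below its top are not consumed up to time $m$. So $h_{pq}(t')\ge w_q(y_t(p))-M$. Therefore $d_{y_t}(p,q)\le M$, and the lower bound follows by exchanging $p$ and $q$. ∎

The converse is harder. The skipped work of one agent may depend on jumps that other agents make much later. So the jumps cannot simply be carried out in their given order.

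**Proposition 15.** *If $\mathcal N$ is sound, then every balanced marking obtained from $x_0$ by jumps is reachable.*

*Proof.* Let $y_0=x_0,y_1,\dots,y_m$ be the markings, with $y_m$ balanced. Jump $i$ leads from $y_{i-1}$ to $y_i$ and has the set $T_i$. We add a dummy jump $m+1$ with $T_{m+1}=A$.

Jump $i$ is a *jump of $p$* if $p\in T_i$. It is a *$pq$-jump* if $i=m+1$, or if $p$ and $q$ are both parties of its atom and at least one of them lies in $T_i$. We use two observations.

- **(O1)** A jump that is not a $pq$-jump increases neither the $q$-weight of the agenda of $p$ nor the $p$-weight of the agenda of $q$. This follows from (H).
- **(O2)** If $i$ is a $pq$-jump of $p$, then $d_{y_{i-1}}(p,q)$ is zero if $q\in T_i$, and positive otherwise. This is (J2), or the balance of $y_m$ if $i=m+1$.

We construct an occurrence sequence from $x_0$, and mark jumps as *done* along the way. The dummy jump is never marked. Let $x$ be the current marking, and let $i_p$ be the first jump of $p$ that is not done. We maintain two invariants.

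- **(I1)** For every $p$ there is a word $\gamma_p$ with $x(p)=\gamma_p\,y_{i_p-1}(p)$.
- **(I2)** Among the jumps of any agent $p$, the done ones form an initial segment. The same holds among the $pq$-jumps, for all $p\neq q$.

Both hold initially. Call $p$ *due* if $\gamma_p$ is empty, and *finished* if it is due and $i_p=m+1$.

**Claim.** *Let $p$ be due, and let $i=i_p$ be a $pq$-jump. Then:*

1. *$i$ is the first $pq$-jump that is not done.*
2. *If $q\in T_i$ and $p$ is a party of the atom of the top task of $x(q)$, then $q$ is due and $i_q=i$.*

By Lemma 8 we can put $h=w_p(x(q))=w_q(x(p))=w_q(y_{i-1}(p))$. Let $j\le i$ be the first $pq$-jump that is not done.

Suppose $q\in T_j$. Then $i_q\le j$. The jumps of $q$ with index in $[i_q,j)$ are not done, so they are not $pq$-jumps. By (O1) and (I1),

$$w_p(y_{j-1}(q))\ \le\ w_p(y_{i_q-1}(q))\ =\ h-w_p(\gamma_q). \tag{$*$}$$

To prove 1, assume $j<i$. The jumps of $p$ before $i$ are done. So $p\notin T_j$, hence $q\in T_j$ and $(*)$ applies. By (I2), the jumps of $p$ between $j$ and $i$ are not $pq$-jumps. Now (O2) and (O1) give

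$$w_p(y_{j-1}(q))>w_q(y_{j-1}(p))\ge w_q(y_{i-1}(p))=h,$$

contradicting $(*)$.

For 2, we have $j=i$, and (O2) gives $w_p(y_{j-1}(q))=h$. So $w_p(\gamma_q)=0$ by $(*)$. The top task of $x(q)$ has positive $p$-weight, so $\gamma_q$ is empty. By (J1), $i_q$ is then a $pq$-jump. It is not done and $i_q\le i$, so $i_q=i$. This proves the claim.

We now describe the construction. As long as $x$ enables an atom $n$ without finished parties, we let $n$ occur as follows.

*Case 1: no party of $n$ is due.* Choose a greedy result. Only the words $\gamma_p$ change, so the invariants are preserved.

*Case 2: some party $p$ of $n$ is due.* Then $i=i_p\le m$, and jump $i$ has atom $n$. By part 2 of the claim, every agent $q\in T_i$ is due and has $i_q=i$. No other party $q$ is due: otherwise $i_q$ would be a $pq$-jump, and part 1, applied to both $p$ and $q$, would give $i_q=i$. Let $n$ occur with the result of jump $i$, and mark $i$ as done. Invariant (I1) is preserved because a jump keeps a suffix of $X[r]$. Invariant (I2) is preserved by part 1.

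Case 2 arises at most $m$ times. By Lemma 9 the construction therefore stops, at a marking $x$ where every enabled atom has a finished party.

Let $U$ be the set of unfinished agents. By part 2 of the claim with $i=m+1$, the atom of the top task of an agent in $U$ has all its parties in $U$. Suppose $U$ is not empty. By soundness some sequence leads from $x$ to $x_f$. By (I1), it contains an event with a party in $U$. The first such event has all its parties in $U$, and none of them has moved before. So its atom is enabled at $x$ and has no finished party, a contradiction. Hence all agents are finished, and $x=y_m$. ∎

### 5.3 The Algorithm

The *abstraction* of a marking consists of its top tasks and its offsets. It determines which jumps are possible. Together with the chosen jump and suffixes, it also determines the abstraction of the next marking. The algorithm is as follows.

1. If $\mathcal N$ is not admissible, answer "unsound".
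2. Consider the finite graph of abstractions with offsets in $[-M,M]$, whose edges are the jumps.
3. Answer "unsound" if a balanced stuck abstraction is reachable in this graph from that of $x_0$. Otherwise answer "sound".

**Theorem 16.** *Soundness of recursive negotiations is PSPACE-complete. For a fixed number of agents it is decidable in time polynomial in $M$ and the size of $\mathcal N$.*

*Proof.* If $\mathcal N$ is admissible and unsound, the search succeeds by Lemma 12 and Proposition 14. If $\mathcal N$ is sound, it is admissible. A successful search would then give a reachable stuck marking by Proposition 15, contradicting Lemmas 8 and 12.

An abstraction has polynomially many bits, and an edge can be guessed and checked in polynomial time. Savitch's theorem gives membership in PSPACE. The graph has at most $(2M+1)^{k(k-1)/2}\prod_p|\Gamma_p|$ vertices, which gives the second statement. Hardness is proved in Appendix A. ∎

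The same graph answers the question that is undecidable for general recursive programs with rendezvous.

**Theorem 17.** *Given a sound recursive negotiation and one task for each agent in some set, it is PSPACE-complete to decide whether a reachable marking has all these tasks on top.*

*Proof.* By Lemma 8 and Propositions 14 and 15, the reachable markings other than $x_f$ are exactly the balanced markings obtained by narrow sequences of jumps. So it suffices to search the graph of abstractions. Hardness is proved in Appendix A. ∎

## 6 Summarizing Sound Recursive Negotiations

In this section $\mathcal N$ is sound.

### 6.1 Informal Description

Jumps do not suffice for summaries, because internal states also change during the skipped work. Nor can we use the reduction rules of [DEH16]. They produce regular expressions over transformers, and the first example of Section 2.3 is not even context-free. Instead we show that executions can be cut into pieces along small interfaces.

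**Definition 18.** The *run graph* of a large step has the events as vertices. Each is labeled by its outcome and by the tasks it consumes. For every agent $p$ there are two kinds of edges:

- a *successor edge* from each event of $p$ to the next event of $p$;
- a *call edge* from the event that creates a frame of $p$ to the event that consumes it.

Edges are labeled by their agent and kind. Call edges also carry the position of the frame in the word $X[r]$.

The call edges of $p$ form a tree on the events of $p$, its *call tree*, in which every node has at most $\Delta$ children. By a *subtree* we mean a node together with all its descendants. A subtree consists of consecutive events of $p$. A set of events *cuts* an edge if it contains exactly one of its endpoints.

We show that every subtree extends to a set that cuts few edges of the whole graph. We start with the time interval spanned by the subtree. This cuts few successor edges, but may cut many call edges of another agent $q$. Where it does, $q$ is unwinding a long stack. If $q$ kept communicating with $p$ meanwhile, even indirectly, then $p$ would be unwinding a long stack too. So most of this work is done by groups of agents that are out of contact with $p$, and it can be moved to the other side of the cut. We repair the agents in this way one after another.

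### 6.2 Separating a Subtree

Fix a large step, and number its events $1,\dots,m$. A set $Y$ of events is *$c$-simple* if $\{1,\dots,m\}$ can be partitioned into at most $c$ intervals, called *epochs*, such that in each epoch every agent has either all or none of its events in $Y$. A $c$-simple set cuts at most $c$ successor edges of each agent.

The following lemma is proved in Appendix B.

**Lemma 19.** *Let $Y$ be $c$-simple, let $B$ be a nonempty set of agents, and let $q\notin B$. Suppose $Y$ cuts at most $c$ call edges of each agent in $B$. Put*

$$K=2k^k(2M+4)^k(c+1),\qquad c'=c+2c^2K.$$

*Then some $c'$-simple set agrees with $Y$ on all events that have a party in $B$, and cuts at most $c'$ call edges of $q$.*

**Proposition 20.** *There is a number $C$, computable from $k$ and $M$, with the following property. For every subtree $S$ of the call tree of an agent $p$, some set $Y$ cuts at most $C$ edges of the run graph and contains exactly those events of $p$ that lie in $S$.*

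*Proof.* The interval from the first to the last event of $S$ is $3$-simple, and cuts at most one call edge of $p$. Start with this set and $B=\{p\}$. Apply Lemma 19 to the other agents in turn, adding each to $B$ afterwards. If $c$ is the last constant obtained, we can take $C=2kc$. ∎

### 6.3 Treewidth and Summaries

**Theorem 21.** *The run graphs of a sound recursive negotiation have treewidth less than $k(\Delta+2)(C+1)+2C$.*

*Proof.* Put $\theta=k(\Delta+2)(C+1)$. We first show that for every set $W$ of $\theta$ events, some set $Y$ cuts at most $C$ edges and has at least $C+1$ elements of $W$ on either side.

Some agent $p$ takes part in at least $(\Delta+2)(C+1)$ events of $W$. Take a minimal subtree $S$ of its call tree with at least $C+1$ of them. It contains at most $\Delta C+1$ of them, so at least $C+1$ lie outside. Proposition 20 yields $Y$.

The rest is the standard construction of a tree decomposition from separators (cf. [RS95]). We show by induction on $|U|$ that, for all sets of events $W\subseteq U$ with $|W|\le\theta$, the subgraph induced by $U$ has a tree decomposition with bags of size at most $\theta+2C$, one of which contains $W$.

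If $|U|\le\theta$, one bag suffices. Otherwise enlarge $W$ to size $\theta$, and choose $Y$ as above. Put $U_1=U\cap Y$ and $U_2=U\setminus Y$. Let $Z_i$ be the set of endpoints in $U_i$ of cut edges. Then $|Z_i|\le C$, and $W_i=(W\cap U_i)\cup Z_i$ has fewer than $\theta$ elements. Apply the induction hypothesis to $W_i\subseteq U_i$, and attach the bags containing $W_1$ and $W_2$ to a new bag $W\cup Z_1\cup Z_2$. ∎

We use the following form of Courcelle's theorem [Cou90, CE12]: given a number $t$ and an MSO sentence over graphs with finitely many vertex and edge labels, it is decidable whether some finite graph of treewidth at most $t$ satisfies the sentence.

**Theorem 22.** *Given a sound recursive negotiation and an MSO sentence $\varphi$, it is decidable whether all its run graphs satisfy $\varphi$. If all sets $Q_p$ are finite, its summary is computable.*

*Proof.* A finite labeled graph is a run graph iff it satisfies the following conditions.

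1. For each $p$, the call edges of $p$ form a tree on the vertices whose outcome has party $p$. The root carries the initial task. A vertex with outcome $(n,r)$ and task $X$ satisfies $\mathrm{at}(X)=n$, and the tasks of its children spell $X[r]$.
2. The successor edges of $p$ follow the preorder of this tree.
3. The union of all successor edges is acyclic.

Indeed, any topological order of such a graph is a large step. The conditions are expressible by an MSO sentence $\rho$. By Theorem 21 and Courcelle's theorem we can decide whether $\rho\wedge\neg\varphi$ has a finite model.

A pair $(s,s')$ of tuples of internal states belongs to the summary iff some run graph admits the following labeling. Every event gets an entry state and an exit state for each party, related by its transformer. Along each successor edge of $p$, the exit state of $p$ equals its next entry state. The entry states of $n_0$ are $s$, and the exit states of $n_f$ are $s'$. This is an MSO property, so we can test all pairs. ∎

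The causal order of events is MSO-definable in run graphs. So Theorem 22 covers properties that combine causality, concurrency, finite data, and the matching of calls with returns.

## 7 Conclusion

We have extended the soundness and summarization problems of [DEH16] to agents with independent call stacks. Reachability and deadlock-freedom are undecidable in this model. Yet soundness is PSPACE-complete, and once it is established, every MSO property of the complete executions can be decided. The reason is that agents that can always terminate together must agree on how often they still have to meet.

Two quantitative questions remain. We have not determined the exact complexity of soundness for a fixed number of agents, where weights can still be exponential. Also, our treewidth bound is doubly exponential in the number of agents. We do not claim that it is optimal, and the exact complexity of summarization is open.

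## A Appendix: Hardness and Undecidability

We omit $n_0$ and $n_f$ throughout.

**A vote.** Let $p_1,\dots,p_k$ be agents, with $k\ge3$ and indices modulo $k$. Let $s_i$ be an atom with one result and parties $p_{i-1},p_i$. Agent $p_i$ *votes yes* by executing $s_i$ and then $s_{i+1}$. It *votes no* by executing them in the opposite order. Agent $p_k$ always votes yes.

The votes orient the edges of the cycle $s_1,\dots,s_k$. If all agents vote yes, no $s_i$ can occur. Otherwise the orientation is acyclic, and every partial execution of the vote can be completed.

**Hardness in Theorems 16 and 17.** It is PSPACE-hard to decide whether given complete deterministic finite automata $D_1,\dots,D_{k-1}$ over an alphabet $\Sigma$ accept a common word [Koz77]. We may assume that each accepts some word. Let $D_k$ accept every word.

We use an atom $\mathit{read}$ with all agents as parties and results $\Sigma\cup\{\mathsf{stop}\}$. The reachable states of $D_i$ are tasks of $p_i$ with this atom. The initial agenda is the initial state, and $X[a]$ is the $a$-successor of $X$. On $\mathsf{stop}$, agent $p_i$ votes yes if its state is accepting, and no otherwise, and then terminates. The negotiation is sound iff there is no common word.

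For Theorem 17, omit the vote. On $\mathsf{stop}$, an accepting state is replaced by a private task $\mathit{Yes}_i$, which then disappears. Any other state is replaced by the empty word. This negotiation is sound, and all tasks $\mathit{Yes}_i$ can be on top simultaneously iff there is a common word. ∎

**Proof of Theorem 4.** A grammar is *simple* if its productions have the form $X\to a\alpha$, with $a$ a terminal and $\alpha$ a word of nonterminals, and there is at most one production for each pair $X,a$. Let $G_1,G_2$ be simple grammars without useless symbols, with languages $L_1,L_2$. It is undecidable whether $L_1\subseteq L_2$ [Fri76]. It is also undecidable whether $L_1\cap L_2=\emptyset$, because the two languages in the usual reduction from Post's correspondence problem are simple.

(1) The nonterminals of $G_i$ are tasks of $p_i$. Each has a private atom whose results are its productions. The production $X\to a\alpha$ replaces $X$ by $s_a\alpha$, where $s_a$ is a shared atom with one result. A large step exists iff $L_1\cap L_2\ne\emptyset$.

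(2) and (3). Take three agents and the atom $\mathit{read}$. For $i=1,2$, the reading tasks of $p_i$ are the nonterminals of $G_i$ and two tasks $\mathit{Acc}$ and $\mathit{Dead}$. The initial agenda is the start symbol followed by $\mathit{Acc}$. Put $X[a]=\alpha$ if $X\to a\alpha$ is a production, and $X[a]=\mathit{Dead}$ in all other cases. So $\mathit{Acc}$ is on top iff the word read so far lies in $L_i$. Agent $p_3$ has a single reading task, which every letter replaces by itself.

On $\mathsf{stop}$, agents $p_1$ and $p_2$ vote yes iff $\mathit{Acc}$ is on top, and $p_3$ votes yes. After its vote, each agent executes a private task $\mathit{End}$. For (2), $\mathit{End}$ replaces itself forever. Then a deadlock is reachable iff $L_1\cap L_2\neq\emptyset$. For (3), $\mathit{End}$ aborts. Then the negotiation is sound iff $L_1\cap L_2=\emptyset$.

(4) Define $p_1$ as in (1), with atoms $s_a$ for the terminals of $G_1$. A nonterminal $X$ of $G_2$ is a task of $p_2$ that offers those atoms $s_a$ for which there is a production $X\to a\alpha$. After $s_a$ it is replaced by $\alpha$.

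Suppose $L_1\subseteq L_2$. At any reachable marking, $p_1$ can complete its word to a word of $L_1$, and $p_2$ can follow because $G_2$ is simple. So (b) holds. Conversely, suppose (b) holds. The proof of Lemma 5 applies to the deterministic agent $p_1$, so every word of $L_1$ is spelled by a large step and lies in $L_2$. Since $G_1$ has no useless symbols, this also gives (a). ∎

## B Appendix: Proof of Lemma 19

Let $x_0,\dots,x_m$ be the markings of the large step, so that event $t$ leads from $x_{t-1}$ to $x_t$. All of them are balanced by Lemma 8.

### B.1 Levels and Ladders

Fix two agents $p\neq q$, and put $h(t)=w_q(x_t(p))=w_p(x_t(q))$. An event is *shared* if both are parties of it. The function $h$ changes only at shared events, because any other event leaves one of the two agendas unchanged.

The *level* $\ell(f)$ of a frame $f$ of $p$ is the $q$-weight of the part of the agenda that consists of $f$ and all frames below it. Levels of frames of $q$ are defined symmetrically. The level of a frame does not change during its lifetime.

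**Lemma 23.** *Let $f$ be a frame of $p$ or $q$, consumed by event $\tau$.*

1. *$h(t)\ge\ell(f)$ whenever $f$ is present in $x_t$, and $h(\tau-1)=\ell(f)$.*
2. *If $f$ is created by event $s+1$, then $h(s)\le\ell(f)+M$.*
3. *If a frame $f'$ below $f$ is consumed by event $\tau'$, and $[\tau,\tau')$ contains a shared event, then $\ell(f)>\ell(f')$.*

*Proof.* Part 1 is immediate. For part 2, the agenda at time $s$ consists of the parent of $f$ and of frames that later lie below $f$. For part 3, let $u$ be the first shared event in $[\tau,\tau')$. Then $h(u-1)=h(\tau-1)=\ell(f)$. The frame consumed by $u$ lies above $f'$ and has positive weight, so $h(u-1)>\ell(f')$. ∎

Let $I$ and $J$ be intervals of events, with $I$ entirely before $J$. An *$(I,J)$-frame* is a frame created in $I$ and consumed in $J$.

Let $\mathcal W$ be a family of intervals. A *ladder of length $\lambda$* of an agent is a sequence of $\lambda$ of its $(I,J)$-frames, consumed by events $\tau_1<\dots<\tau_\lambda$, such that each open interval $(\tau_j,\tau_{j+1})$ contains a member of $\mathcal W$.

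**Lemma 24.** *Suppose every member of $\mathcal W$ contains an event shared by $p$ and $q$. Let $\lambda\ge1$, and suppose $p$ has a ladder of length $(2M+4)\lambda$. Then $q$ has a ladder of length $\lambda$, and $I$ contains a shared event.*

*Proof.* Put $L=(2M+4)\lambda$. Let the frames of the ladder be $f_1,\dots,f_L$, consumed by $\tau_1<\dots<\tau_L$, with levels $\ell_1,\dots,\ell_L$. Let $e$ be the last event of $I$, and let $s+1\in I$ be the event that creates $f_L$. All the $f_j$ are present in $x_e$, with $f_1$ highest. Lemma 23 gives

$$\ell_1>\dots>\ell_L\ge 0,\qquad h(s)\le\ell_L+M,$$

$$h(t)\ge\ell_j\ \text{ for } e\le t<\tau_j,\qquad h(\tau_j-1)=\ell_j .$$

In particular $h(e)\ge\ell_1>\ell_L+M\ge h(s)$. So $I$ contains a shared event.

Let $M<j<L-M$. Then $h(e)\ge\ell_j>\ell_L+M$. Let $g_j$ be the lowest frame of $x_e(q)$ with level at least $\ell_j$. Since a frame weighs at most $M$,

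$$\ell_j\le\ell(g_j)<\ell_j+M\le\ell_{j-M}.$$

Let $\sigma_j>e$ be the event that consumes $g_j$. We locate the creation and the consumption of $g_j$.

- As $h(s)<\ell(g_j)$, the frame $g_j$ is not present in $x_s$. So it is created in $I$.
- As $h(\tau_{j+1}-1)=\ell_{j+1}<\ell(g_j)$, we have $\sigma_j<\tau_{j+1}$.
- As $h(\sigma_j-1)=\ell(g_j)<\ell_{j-M}$, we have $\sigma_j>\tau_{j-M}$.

Thus $g_j$ is an $(I,J)$-frame.

Now take $j=(M+2)a$ for $a=1,\dots,\lambda$. These indices lie in the required range. For two consecutive ones, $j$ and $j'=j+M+2$, we have

$$\sigma_j<\tau_{j+1}<\tau_{j+2}=\tau_{j'-M}<\sigma_{j'}.$$

So a member of $\mathcal W$ lies between $\sigma_j$ and $\sigma_{j'}$, and these frames form a ladder of $q$. ∎

### B.2 Repairing One Agent

*Proof of Lemma 19.* Fix the epochs of $Y$. If an agent has events in an epoch, its *side* in that epoch records whether they belong to $Y$. Two agents that share an event in an epoch have the same side there.

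Every cut call edge of $q$ belongs to an $(I,J)$-frame, for two epochs $I$ before $J$ in which $q$ has different sides. Fix such a pair. Let $f_1,\dots,f_N$ be all the $(I,J)$-frames of $q$, consumed by events $\tau_1<\dots<\tau_N$.

These frames are adjacent on the agenda of $q$. So for $a<b$, the events of $q$ in the *window* $W(a,b)=[\tau_a,\tau_b)\subseteq J$ are exactly those of the subtrees rooted at $\tau_a,\dots,\tau_{b-1}$.

The *group* of a window is the least set of agents that contains $q$ and contains either all or none of the parties of each event in the window. A window is *free* if its group is disjoint from $B$.

**Claim.** *Any family of pairwise disjoint windows that are not free has fewer than $K$ members.*

Suppose there are $K$ such windows. For each of them there are distinct agents $q=p_0,p_1,\dots,p_l$ with $p_l\in B$, such that consecutive agents share an event in the window. There are at most $k^k$ such sequences. So one sequence serves a family $\mathcal W$ of $2\Lambda$ windows, where $\Lambda=(2M+4)^k(c+1)$.

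The frames consumed at the start of the first, third, fifth, and further odd-numbered members of $\mathcal W$ form a ladder of $q$ of length $\Lambda$. Apply Lemma 24 along the sequence. We obtain that $p_l$ has at least $c+1$ distinct $(I,J)$-frames, and that consecutive agents share an event in $I$. They also share an event in $J$. So $p_l$ has the same sides as $q$ in both $I$ and $J$. Then $Y$ cuts $c+1$ call edges of $p_l\in B$, a contradiction. This proves the claim.

We now select windows in rounds, starting with $a=1$. In each round, let $b\le N$ be the largest index such that $b=a$ or $W(a,b)$ is free. Select $W(a,b)$ if $b>a$. If $b<N$, start the next round with $a=b+1$.

Every round except the last yields a window $W(a,b+1)$ that is not free, and these windows are disjoint. By the claim there are at most $K$ rounds. So at most $K$ windows are selected. Each round leaves only the frame $f_b$ to be consumed outside the selected windows, so there are at most $K$ such frames.

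Do this for each of the at most $c^2$ pairs $(I,J)$. The selected windows are pairwise disjoint. This is clear for different $J$. For equal $J$, the frames created in a later epoch are all consumed before those created in an earlier one.

Obtain $Y'$ from $Y$ by changing, in every selected window, the membership of all events whose parties belong to its group. We check the three required properties.

- *Agreement on $B$.* Selected windows are free, so no event with a party in $B$ changes.
- *Simplicity.* In a selected window, each agent has either all or none of its events changed. Refining the epochs at the window boundaries shows that $Y'$ is $(c+2c^2K)$-simple.
- *Call edges of $q$.* The events of $q$ in a selected window form whole subtrees, and all of them change. So the only call edges whose status changes are those entering the roots of these subtrees. They were cut by $Y$. Their sources lie in no selected window, since such a window contains all descendants of its events of $q$. Hence they are not cut by $Y'$. At most $c^2K\le c'$ call edges of $q$ remain cut. ∎
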